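\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[parfill]{parskip}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainrem}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}

\title{Generic stabilizers for irreducible representations of reductive groups in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Richardson, every representation of a reductive group in characteristic zero has a generic stabilizer. We prove that the same is true in every odd characteristic for all irreducible representations of connected reductive groups, and for their Grassmannians. This was known for simple groups, and it is false in characteristic $2$. We also prove, in every characteristic, a generic freeness theorem for tensors with three or more factors.
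\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a linear algebraic group over an algebraically closed field $K$ of characteristic $p\geq 0$, acting on an irreducible variety $X$. A property holds for \emph{general} $x\in X$ if it holds on a dense open subset. A subgroup $S$ is a \emph{generic stabilizer} if $G_x$ is conjugate to $S$ for general $x$. Stabilizers are always taken to be groups of $K$-points. We write $\Gr_k(V)$ for the variety of $k$-spaces in a module $V$.

Suppose that $G$ is reductive. If $p=0$, Richardson \cite{Ri} showed that a generic stabilizer exists whenever $X$ is smooth and affine. For irreducible modules these stabilizers were computed by Elashvili \cite{El} and A.~M.~Popov \cite{Po}. If $p>0$, Richardson's theorem fails already for $SL_2$, by an example of Martin \cite[Example~8.3]{Ma2}. Martin also proved that it remains true when general stabilizers are $G$-completely reducible, but this condition can fail for irreducible modules.

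The main unconditional results in positive characteristic concern simple groups. Guralnick and Lawther \cite{GL} treated $\Gr_k(V)$ and $V$, for $G$ simple and $V$ irreducible, and Garibaldi and Guralnick \cite{GG} refined the results on $V$ to group schemes. Rizzoli \cite{Rz} treated the varieties of totally singular subspaces of dimension at most $\dim G$. In these works every action without a generic stabilizer occurs in characteristic $2$. This suggests that Richardson's theorem should hold for irreducible modules of arbitrary connected reductive groups as soon as $p\neq2$. We prove that it does.

\begin{mainthm}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\neq 2$, and let $V$ be an irreducible $G$-module. Then $G$ has a generic stabilizer on $V$, and on $\Gr_k(V)$ for every $k$.
\end{mainthm}

\begin{mainrem}
The hypothesis on $p$ is necessary. If $p=2$, then $B_3$ has no generic stabilizer on the $4$-spaces of its spin module $W$ \cite{GL}. Hence $B_3\times GL_4$ has none on $W\otimes K^4$.
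\end{mainrem}

In the language of double cosets we obtain the following.

\begin{maincor}\label{cosets}
Let $p\neq2$ and let $G$ be a connected irreducible subgroup of $SL(V)$. Let $H\le SL(V)$ be either connected and irreducible, or a maximal parabolic subgroup. Then the subgroups $G\cap gHg^{-1}$, for general $g\in SL(V)$, are all conjugate in $G$.
\end{maincor}

One step of the proof works in all characteristics. For $p=0$ it is contained in \cite{El,Po}.

\begin{mainthm}\label{free}
Let $p$ be arbitrary. Let $r\geq3$ and $d_1\geq\dots\geq d_r\geq2$, with $2d_1\leq d_2\cdots d_r$. Then $\prod PGL_{d_i}$ has trivial generic stabilizer on $\PP(K^{d_1}\otimes\dots\otimes K^{d_r})$, unless $(d_1,\dots,d_r)$ is $(n,n,2)$, $(3,3,3)$ or $(2,2,2,2)$.
\end{mainthm}

We use the classification in \cite{GL} as an input, in the form stated in Theorem~\ref{GLthm}. We also use the standard comparison of class dimensions with fixed spaces, as in \cite{GL}, the castling transforms of Sato and Kimura \cite{SK}, and countability arguments of the kind used by Martin \cite{Ma2}.

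There are two difficulties. The first is to control all tensor products, with no bound on the rank or the number of factors. We do this with one quadratic inequality for Jordan types (Lemma~\ref{ineq}). The second is that castling preserves stabilizers only up to isomorphism. The stabilizer acts on the new tensor factor through a quotient module, and for $p>0$ this module could vary in a continuous family. So we need properties that are stronger than the existence of a generic stabilizer and that survive castling.

Section~\ref{prelim} sets up these tools. In Section~\ref{simple} we strengthen the theorem of Guralnick and Lawther. Sections~\ref{balanced} and~\ref{dominant} treat tensor products without and with a dominant factor, and Section~\ref{odd} treats one remaining family. We complete the proof in Section~\ref{final}.

\section{Preliminary results}\label{prelim}

We assume that $p$ is odd, except in Section~\ref{fixed} and in the proof of Theorem~\ref{free}.

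\subsection{Generic stabilizers}

A generic stabilizer exists if and only if the constructible set of pairs $(x,x')$ with conjugate stabilizers is dense in $X\times X$. This is unaffected by extending $K$, so we assume that $K$ is uncountable. Then, if countably many constructible sets cover a dense open subset of $X$, one of them contains a dense open subset. In particular \emph{a generic stabilizer exists if general stabilizers lie in countably many conjugacy classes}.

Call an algebraic group \emph{tame} if it has no non-trivial unipotent element. It is then an extension of a torus by a finite group of order prime to $p$, so its modules are semisimple.

\begin{lemma}\label{tame}
A linear algebraic group $G$ has only countably many conjugacy classes of closed tame subgroups.
\end{lemma}

\begin{proof}
Let $L\le G$ be tame. Up to conjugacy, $L^0$ is one of the countably many subtori of a fixed maximal torus. The group $F=L/L^0$ has order prime to $p$ and lies in $G'=N_G(L^0)/L^0$. There are only finitely many classes of homomorphisms $F\to G'$, since the vanishing of $H^1(F,\mathrm{Lie}\,G')$ makes each class open.
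\end{proof}

Now let $G\leq\hat G$, with $\hat G$ acting on $X$. We call the action of $G$ \emph{isotrivial} (relative to $\hat G$) if there is $x_0\in X$, with stabilizer $S=G_{x_0}$, such that the constructible set
\[
\{gcx_0 : g\in G,\ c\in C_{\hat G}(S),\ G_{cx_0}=S\}
\]
contains a dense open subset. It is enough that countably many such sets cover a dense open subset. An action with a dense orbit is isotrivial, and an isotrivial action has a generic stabilizer.

\subsection{Tensor products and castling}

A \emph{pair} $(G,V)$ consists of $V=V_1\otimes\dots\otimes V_r$ and $G=G_1\times\dots\times G_r$, where each $G_i\le PGL(V_i)$ is simple and irreducible, or $\dim V_i=1$. We let $G$ act on $\PP(V)$ and take $\hat G=\prod PGL(V_i)$. Put $d_i=\dim V_i$ and $m_i=\dim V/d_i$. We say that $G_i$ is \emph{full} if $G_i=PGL(V_i)$.

Suppose that $G_i$ is full and $d_i\leq m_i$. Put $W=\bigotimes_{j\neq i}V_j$ and $H=\prod_{j\ne i}G_j$. A general tensor $v$ is an injection $V_i^*\to W$, with image $X\in\Gr_{d_i}(W)$, and $G_{\langle v\rangle}$ projects bijectively onto $H_X$. If $d_i<m_i$, the \emph{castling transform} at $i$ replaces each $V_j$ with $j\ne i$ by its dual, replaces $V_i$ by $W/X$ with its full group, and replaces $v$ by the quotient map $W\to W/X$. It matches the general orbits of the two pairs and preserves their stabilizers as abstract groups.

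\begin{lemma}\label{castle}
In this situation $(G,V)$ is isotrivial if and only if $H$ is isotrivial on $\Gr_{d_i}(W)$, relative to $\prod_{j\neq i}PGL(V_j)$. In particular castling preserves isotriviality.
\end{lemma}

\begin{proof}
The forward implication follows by projecting. Conversely, let $v_0$ have image $X_0$. Suppose that $c$ centralizes $H_{X_0}$ and that $H_{cX_0}=H_{X_0}$. Then $(c,1)$ centralizes $G_{\langle v_0\rangle}$, and so this group is also the stabilizer of $(c,1)\langle v_0\rangle$. Every tensor with image $cX_0$ is projectively conjugate to $(c,1)v_0$ under $G_i$. This proves the converse. For the last statement use $\Gr_{d_i}(W)\cong\Gr_{m_i-d_i}(W^*)$.
\end{proof}

A pair is \emph{reduced} if no full factor satisfies $d_i<m_i<2d_i$. Castling at such a factor lowers $\dim V$. So every pair is obtained from a reduced pair by a sequence of castling transforms in which consecutive indices are distinct.

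\subsection{Fixed spaces}\label{fixed}

Let $x\in PGL(W)$ be semisimple or unipotent, with $\dim W=d$. We lift $x$ to an element of $GL(W)$ of the same kind. Its \emph{type} is the partition $a=(a_1\ge a_2\geq\cdots)$ of $d$ defined as follows. If $x$ is semisimple, the $a_j$ are the dimensions of the eigenspaces. If $x$ is unipotent, $a_j$ is the number of Jordan blocks of size at least $j$. For sequences $a,b$ put $|a|=\sum a_j$ and $\langle a,b\rangle=|a||b|-\sum a_jb_j$. Define
\[
\nu(x)=\nu_W(x)=d-a_1,\qquad D(x)=\langle a,a\rangle=\dim x^{PGL(W)},\qquad \Delta(x)=D(x)/d^2 .
\]
Then $D(x)=\sum a_j(d-a_j)\geq d\,\nu(x)$.

\begin{lemma}\label{ineq}
Let $x$ and $y$ be both semisimple or both unipotent, acting on spaces of dimensions $d$ and $m$ with types $a$ and $b$.
\begin{enumerate}
\item[(i)] We have $\nu(x\otimes y)\geq\langle a,b\rangle\geq\frac12dm(\Delta(x)+\Delta(y))$. The second inequality is strict if exactly one of $x,y$ is trivial.
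\item[(ii)] We have $\Delta(x\otimes y)\geq\Delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every eigenspace of $x\otimes y$ has dimension at most $\sum a_jb_j$. In the semisimple case this is the rearrangement inequality. In the unipotent case it holds because a tensor product of Jordan blocks of sizes $s$ and $t$ has $\min(s,t)$ blocks. The second inequality in (i) is equivalent to $\sum(a_j/d-b_j/m)^2\geq0$, and the sum is non-zero if exactly one of $x,y$ is trivial.

For (ii), note that $d^2(1-\Delta(x))$ is the dimension of the fixed space of $x$ on $\mathrm{End}(W)$. No eigenspace on $\mathrm{End}(W)$ is larger, by the first paragraph. Now filter the endomorphism algebra of the second space by $y$-invariant subspaces with one-dimensional quotients.
\end{proof}

\begin{lemma}\label{count}
Let $G\le PGL(M)$ be connected reductive, and let $\Omega\subseteq\PP(M)$ be a $G$-stable dense open set. Suppose that $\dim x^G<\nu_M(x)$ for every unipotent $x\neq1$ with a fixed point in $\Omega$. Then general stabilizers contain no non-trivial unipotent element. If the same hypothesis also holds for semisimple elements, they are trivial.
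\end{lemma}

\begin{proof}
An eigenspace $E$ of $x$ is stable under $C_G(x)^0$, so $\dim GE\leq\dim E+\dim x^G<\dim M$. Up to conjugacy only finitely many subspaces $E$ occur. Indeed there are finitely many unipotent classes, and eigenspaces of elements of a maximal torus are sums of weight spaces.
\end{proof}

Call a number $e$ a \emph{bound} for $H\le PGL(W)$ if $\dim x^H\leq e\Delta(x)$ for all unipotent $x\in H$. Thus $(\dim W)^2$ is always a bound. By Lemma~\ref{ineq}(ii), the sum of bounds for the factors is a bound for a tensor product. Both remarks apply equally to semisimple elements.

\begin{lemma}\label{blocks}
Let $G=G'\times G''$ act on $V=V'\otimes V''$. Suppose that $G'$ and $G''$ have bounds $e',e''\leq\frac12\dim V$, at least one inequality being strict. Then general stabilizers contain no non-trivial unipotent element. If the bounds also hold for semisimple elements, general stabilizers are trivial.
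\end{lemma}

\begin{proof}
For $(x,y)\neq1$ we have
\[
\nu(x\otimes y)\geq\tfrac12\dim V\,(\Delta(x)+\Delta(y))\geq e'\Delta(x)+e''\Delta(y)\geq\dim(x,y)^G .
\]
The first inequality is strict if one of $x,y$ is trivial, and the second is strict otherwise. Apply Lemma~\ref{count}.
\end{proof}

\subsection{Unipotent classes in irreducible subgroups}

Let $y$ be unipotent of type $b$ on a space $U$ of dimension $m$. Put
\[
w(y)=2(b_2+b_4+\cdots),\qquad f(y)=\tfrac12(D(y)-w(y)).
\]
Since $p$ is odd, the standard formulae (see \cite[Chapter~3]{LS}) give
\begin{equation}\label{forms}
\nu_{\Lambda^2U}(y)=f(y),\qquad \nu_{S^2U}(y)=f(y)+w(y).
\end{equation}
These numbers are also the dimensions of the class of $y$ in $SO(U)$ and in $Sp(U)$ respectively, when $y$ lies in the group concerned. For $y\ne1$ we have $0<w(y)\leq2\nu(y)\leq2D(y)/m$.

By \eqref{forms}, $f$ does not increase on passing to the closure of a class. If $\nu(y)\geq s$ and $2s\leq m$, the closure of the $GL(U)$-class of $y$ contains an element of type $(m-s,s)$. Hence
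\begin{equation}\label{lower}
f(y)\geq s(m-s-1).
\end{equation}

\begin{lemma}\label{classes}
Let $(H,U)$ be a pair with $H\neq PGL(U)$ and $\dim U=m$, and let $1\neq y\in H$ be unipotent.
\begin{enumerate}
\item[(i)] If $H=PSp(U)$ then $\dim y^H=f(y)+w(y)$. If $U$ is orthogonal then $\dim y^H\leq f(y)$.
\item[(ii)] If $H$ is not simple and $m\geq6$ then $\dim y^H<f(y)$. If moreover $m=6$ then $\dim y^H\le f(y)-2$.
\item[(iii)] If $H$ is simple, $H\neq PSp(U)$ and $U$ is not orthogonal, then $\dim y^H<f(y)-\binom k2$, where $k=\min(3,m-4)$.
\end{enumerate}
In every case $\dim y^H\leq\frac12(D(y)+w(y))$, and $\frac12m(m+2)$ is a bound for $H$.
\end{lemma}

\begin{proof}
Part (i) was noted above. It covers the non-simple case with $m=4$, so the last sentence follows from (i)--(iii).

(ii) Here $H\leq PGL_s\times PGL_t$ with $st=m$ and $s,t\ge2$. If $m\geq8$ then
\[
\dim y^H\leq(s^2+t^2)\Delta(y)<\tfrac12m(m-2)\Delta(y)\leq f(y).
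\]
If $m=6$, the five non-trivial unipotent classes of $PGL_2\times PGL_3$ have dimensions $2,4,6,6,8$. The corresponding values of $f$ are $6,6,10,9,10$.

(iii) Note that $m\geq4$. Let $\Phi$ be the root system of $H$, so that $\dim y^H\leq|\Phi|$. In odd characteristic the only connected irreducible groups containing transvections are the special linear and symplectic groups (see \cite{Mc,Ka}). So $\nu(y)\geq2$, and \eqref{lower} gives the result if $2m>|\Phi|+9$.

By \cite{Lu}, the remaining modules are, up to duality and twists, $S^3K^2$, $S^2K^3$, $\Lambda^2K^5$ and those in the following table. In it $s$ is the value of $\nu$ on a root element.
\[
\begin{array}{c|cccccc}
U&S^2K^4&\Lambda^2K^n,\ n\geq6&D_5,\lambda_5&D_6,\lambda_6&E_6,\lambda_1&E_7,\lambda_7\\\hline
m&10&\binom n2&16&32&27&56\\
s&4&n-2&4&8&6&12\\
|\Phi|&12&n(n-1)&40&60&72&126
\end{array}
\]
For all these groups the closure of $y^H$ contains a root element. In the table $s(m-s-1)>|\Phi|+3$, so \eqref{lower} applies.

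For $S^3K^2$ we have $f(y)=4$, $|\Phi|=2$ and $k=0$. For $S^2K^3$ a root element has blocks $3,2,1$, so $f(y)\geq9$, while $|\Phi|=6$ and $k=2$. For $\Lambda^2K^5$ a root element has $f=18$ and class dimension $8$. Every other class has in its closure an element acting on $U$ with blocks $3,2,2,1,1,1$, so $f(y)\geq24>|\Phi|+3$.
\end{proof}

\begin{lemma}\label{square}
Let $(G',V')$ and $(G'',V'')$ be pairs with $\dim V'-\dim V''=k\geq0$ and $G''\neq PGL(V'')$. Suppose that $\dim x^{G'}<f(x)-\binom k2$ for all unipotent $x\ne1$ in $G'$. Then general stabilizers in $G'\times G''$ on $\PP(V'\otimes V'')$ are tame.
\end{lemma}

\begin{proof}
Let $(x,y)\neq1$ be unipotent and fix a tensor of maximal rank. Then $V''^*$ embeds in $V'$ as a module for this element. So $x\neq1$, and the types $a,b$ of $x,y$ satisfy $b_j\leq a_j$ for all $j$. Hence $w(y)\leq w(x)$, and $c=a-b$ satisfies $\langle c,c\rangle\leq k(k-1)$. Therefore
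\begin{equation}\label{near}
\nu(x\otimes y)\geq\langle a,b\rangle\geq\tfrac12(D(x)+D(y))-\tbinom k2 .
\end{equation}
By Lemma~\ref{classes} we get $\nu(x\otimes y)-\dim y^{G''}\geq f(x)-\binom k2>\dim x^{G'}$. Apply Lemma~\ref{count}.
\end{proof}

\section{Simple groups acting on Grassmannians}\label{simple}

The next statement is read off from the main theorem and the tables of \cite{GL}. Highest weights are listed up to duality and twists.

\begin{theorem}[\cite{GL}]\label{GLthm}
Let $p$ be odd, let $A\leq PGL(W)$ be simple and irreducible of highest weight $\lambda$, and let $1\leq k\leq\frac12\dim W$. Then $A$ has a generic stabilizer $S$ on $\Gr_k(W)$. Suppose further that $W$ is not orthogonal and that $A$ is neither $PGL(W)$ nor $PSp(W)$.
\begin{enumerate}
\item[(i)] If $k\geq4$ then $S$ is finite, and it is tame unless $(A,\lambda)=(A_4,\lambda_2)$.
\item[(ii)] If $S$ is not tame and there is no dense orbit, then either $W$ is symplectic and $k$ is even, or $(A,\lambda,k)$ is one of the following:
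\begin{enumerate}
\item[(a)] $(B_6,\lambda_6,1)$, $(A_2,2\lambda_1,3)$, $(A_5,\lambda_2,3)$, $(E_6,\lambda_1,3)$, $(A_4,\lambda_2,5)$;
\item[(b)] $(A_{2n-1},\lambda_2,2)$ with $n\geq4$;
\item[(c)] $(A_8,\lambda_3,1)$ with $p=3$, where $S=\mathbb Z_3^2.\mathbb Z_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{iso}
Let $A\leq PGL(W)$ be simple and irreducible. For every $k$, the action of $A$ on $\Gr_k(W)$ is isotrivial relative to $PGL(W)$.
\end{proposition}

\begin{proof}
By duality we may assume that $1\le k\leq\frac12\dim W$. We may also assume that there is no dense orbit, so $A$ is not $PGL(W)$ or $PSp(W)$. A general $k$-space is conjugate to a space $X$ with $A_X=S$. Let $\tilde S$ be the preimage of $S$ in $GL(W)$. It suffices to show that these spaces $X$ lie in finitely many orbits of $\mathrm{Aut}_{\tilde S}(W)$.

By the Krull--Schmidt theorem, this holds if $X$ has an $S$-invariant complement. A complement exists if $S$ is tame. It also exists if $W$ is orthogonal, or if $W$ is symplectic and $k$ is even, since $X$ is then non-degenerate. This leaves cases (a)--(c).

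(a) Suppose that $F\neq0$ is a polynomial on $\mathrm{Hom}(K^k,W)$, invariant under the simply connected cover of $A$, with $F(vg)=(\det g)^jF(v)$ for $g\in GL_k$. Regard $dF_v$ as a linear map $W\to K^k$. Differentiating in $g$ gives $dF_v\circ v=jF(v)\,\mathrm{id}$. So if $p\nmid j$ and $F(v)\neq0$, the kernel of $dF_v$ is a complement to the image of $v$, invariant under the stabilizer of that image.

Each module in (a) is the reduction of an integral form of a module in characteristic zero. A primitive integral invariant has non-zero reduction. So it suffices to find $F$ in characteristic zero with $j$ a power of $2$.

For $B_6$ take the invariant of degree $8$ of the half-spin module for $D_7$ \cite{SK}. In the three cases with $k=3$, the module $W$ carries an invariant cubic form, which restricts to $xyz$ on a suitable $3$-space. Compose restriction with the invariant of degree $4$ of ternary cubics, which does not vanish on $xyz$. This gives $j=4$. For $(A_4,\lambda_2,5)$ take the invariant $c_4$ of degree $20$ \cite{Fi}, which also has $j=4$.

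(b) A general pencil $X$ of bivectors determines a decomposition $K^{2n}=P_1\oplus\dots\oplus P_n$ into planes, with $X\subseteq W_0=\bigoplus\Lambda^2P_i$. The planes correspond to the $n$ singular members of $X$, which are $n$ general points of $\PP(X)$. So $S$ permutes the planes through a group of order dividing $4$, and $\tilde S$ acts on $W_0$ through a tame group. Thus $X$ has an invariant complement in $W_0$. In turn $W_0$ has the invariant complement $\bigoplus_{i<j}P_i\otimes P_j$.

(c) Let $F$ be the preimage of $S$ in $SL_9$ and let $E\cong\mathbb Z_3^2$ be its Sylow $3$-subgroup. Rains and Sam \cite{RS} show, in every characteristic, that a general trivector determines an abelian surface $Y\subseteq\PP^8$, embedded by a complete linear system of type $(3,3)$, and that $E$ acts on $Y$ by translations. So $E$ acts freely on $Y$. The \v Cech complex of $\mathcal O_Y(1)$ for an $E$-stable affine cover is then a finite resolution of $H^0(Y,\mathcal O_Y(1))$ by projective $KE$-modules. As $KE$ is self-injective and local, $K^9$ is a free $KE$-module. Since $|E|$ is odd, $W=\Lambda^3K^9$ is a permutation module for $E$.

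Now $W$ is a summand of $\mathrm{Ind}_E^FW$. So every indecomposable $F$-summand of $W$ is a summand of a transitive permutation module. It therefore contains any given linear character of $F$ at most once as a submodule. Write $W=\bigoplus M_j^{n_j}$ with the $M_j$ indecomposable. Then the subgroup $\prod GL_{n_j}$ of $\mathrm{Aut}_F(W)$ has finitely many orbits on $F$-stable lines.
\end{proof}

\section{Pairs with no dominant factor}\label{balanced}

In this section and the next we omit one-dimensional factors and order the others so that $d_1\geq\dots\geq d_r\geq2$. We put
\[
d=d_1,\qquad U=V_2\otimes\dots\otimes V_r,\qquad m=\dim U,\qquad H=G_2\times\dots\times G_r .
\]

\begin{proof}[Proof of Theorem~\ref{free}]
Assume that $(d_1,\dots,d_r)$ is not one of the listed formats. We apply Lemma~\ref{blocks} to $G_1\times H$ with $e'=d^2$ and $e''=\sum_{i\geq2}d_i^2$. By hypothesis $e'\leq\frac12\dim V$.

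Suppose first that $r=3$. Then $d_3\geq3$, since $d_3=2$ forces $d_1=d_2$. If $d_3\geq4$ then $2e''\leq4d_2^2\leq\dim V$. If $d_3=3$ then $2d_2^2+18\leq3d_1d_2$, except for $(3,3,3)$ and $(4,4,3)$. Next let $r=4$. If $d_3\geq3$ then $2e''\leq6d_2^2\leq\dim V$. If $d_3=2$ then $2d_2^2+16\leq4d_1d_2$, except for $(2,2,2,2)$. Finally, if $r\geq5$ then $2e''\leq2(r-1)d_2^2\leq2^{r-2}d_2^2\leq\dim V$.

In all these cases $e''\leq\frac29m^2$. If $e'=\frac12\dim V$, this common value is $\frac14m^2$, so $e''<\frac12\dim V$. Thus Lemma~\ref{blocks} proves the theorem except for $(4,4,3)$.

In that case let $x=(x_1,x_2,x_3)\neq1$ be semisimple or unipotent. By symmetry assume that $\Delta(x_1)\geq\Delta(x_2)$, and put $y=x_2\otimes x_3$. If $x_1\neq1$ then $\Delta(x_1)\geq\frac38$. Hence
\[
\nu(x)\geq24\Delta(x_1)+24\Delta(y)>16\Delta(x_1)+25\Delta(y)\geq\dim x^G .
\]
If $x_1=1$ then $x_2=1$, and $\nu(x)\geq16>6\geq\dim x^G$. Apply Lemma~\ref{count}.
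\end{proof}

\begin{proposition}\label{nodom}
Let $(G,V)$ be reduced with $d<m$. Then one of the following holds:
\begin{enumerate}
\item[(i)] general stabilizers are tame;
\item[(ii)] there is a dense orbit;
\item[(iii)] $p=3$, $G=PGL_3^3$, and general stabilizers have order dividing $6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $r\geq3$. Suppose first that $m<2d$, so that $G_1$ is not full. If $m=d+1\geq6$ or $(d,m)=(4,6)$, apply Lemma~\ref{square} with $G'=H$, using Lemma~\ref{classes}(ii). If $(d,m)=(3,4)$, both $V_1$ and $U$ are orthogonal. Then \eqref{near} gives $\nu(x\otimes y)>f(x)+f(y)\geq\dim(x,y)^G$, and Lemma~\ref{count} applies.

Otherwise $m\geq d+2$, so $G_1$ has the bound $\frac12d(d+2)\leq\frac12dm$. Write $H\leq PGL_s\times PGL_t$ with $2\le s\leq t$ and $st=m$. If $s\geq3$ then $s^2+t^2\leq\frac29m^2<\frac12dm$. If $s=2$ then $4\le t<d$, so $t^2+4\leq td=\frac12dm$. Equality here occurs only for $(d,m)=(5,8)$, where the inequality for $G_1$ is strict. So Lemma~\ref{blocks} gives (i).

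Now suppose that $2d\leq m$. By Theorem~\ref{free} only three formats remain. For $(2,2,2,2)$, each of two copies of $PGL_2^2$ is orthogonal of degree $4$. It has a bound less than $8$ by Lemma~\ref{classes}(i), so Lemma~\ref{blocks} applies.

For $(n,n,2)$, a general tensor is a diagonal pencil of matrices with $n$ distinct singular members. Its stabilizer in $\hat G$ maps to $PGL_2$ with kernel a torus, and the image preserves a general set of $n$ points. The stabilizer is therefore tame unless $n=3$. If $n=3$ and $G=\hat G$, there is a dense orbit.

For $(3,3,3)$, a general tensor is a $3\times3$ matrix of linear forms whose determinant is a general plane cubic, and whose cokernel is a line bundle on this cubic \cite{Be}. A line bundle has only scalar automorphisms. So the stabilizer in $\hat G$ embeds in the projective automorphism group of the cubic. That group has order $18$ if $p>3$ and order $6$ if $p=3$.

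It remains to consider $(3,3,2)$ and $(3,3,3)$ with $G\neq\hat G$. One factor is then $SO_3$, which has the bound $3$. Group it with one other factor, leaving a factor of degree $3$ on its own. The resulting bounds are $(7,9)$ and $(12,9)$, while $\frac12\dim V$ is $9$ and $\frac{27}2$ respectively. Apply Lemma~\ref{blocks}.
\end{proof}

\section{Pairs with a dominant factor}\label{dominant}

We now assume that $m\leq d$, and regard a general tensor $v$ as an injection $U^*\to V_1$. By Proposition~\ref{iso} we may fix $X_0\in\Gr_m(V_1)$, with stabilizer $S\le G_1$, such that a general $v$ is $G_1$-conjugate to a map $c\iota$. Here $\iota:U^*\to X_0$ is an isomorphism, $c\in PGL(V_1)$ centralizes $S$, and $(G_1)_{cX_0}=S$.

Write $s\mapsto\bar s$ for the map $S\to PGL(X_0)$, and $\bar S$ for its image. View $H$ as a subgroup of $PGL(U^*)$. The stabilizer of $\langle c\iota\rangle$ and its projection to $H$ are
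\[
\Sigma(\iota)=\{(s,h)\in S\times H:\bar s=\iota h\iota^{-1}\},\qquad L(\iota)=H\cap\iota^{-1}\bar S\iota .
\]
They do not depend on $c$. So $L(\iota)$ is tame for general $\iota$ if and only if the projection of $G_{\langle v\rangle}$ to $H$ is tame for general $v$.

\begin{lemma}\label{descend}
Suppose that $L(\iota)$ is tame for general $\iota$. If $H$ is simple, or if $X_0$ has an $S$-invariant complement, then $(G,V)$ is isotrivial.
\end{lemma}

\begin{proof}
Replacing $\iota$ by $s\iota h$, with $s\in S$ and $h\in H$, does not change the orbit. So by Lemma~\ref{tame} we may assume that $L=L(\iota)$ and $\iota L\iota^{-1}\leq\bar S$ belong to fixed countable families of subgroups. Two maps $\iota$ giving the same two subgroups differ by an element of the normalizer of $L$.

Let $\tilde L$ be the preimage of $L$ in $GL(U^*)$, and let $C$ be its centralizer. Then $\tilde LC$ has finite index in the normalizer of $\tilde L$ \cite[Lemma~6.8]{Ma1}. After multiplying by an element of $L$, we therefore have $\iota=\iota_0c'$, where $c'\in C$ and $\iota_0$ lies in a fixed countable set with $L(\iota_0)=L$. It follows that $\Sigma(\iota)=\Sigma(\iota_0)$.

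If $H$ is simple, then $c$ and $c'$ define an element of $\hat G$ which centralizes $\Sigma(\iota_0)$ and sends $\iota_0$ to $c\iota$. In the other case, extend $\iota_0c'\iota_0^{-1}$ by the identity on the complement to get $c''\in GL(V_1)$. Then $(cc'',1)$ has the same two properties.
\end{proof}

\begin{lemma}\label{formlemma}
Suppose that $H\neq PGL(U)$. Then general stabilizers in $H$ on $\PP(S^2U)$ are tame. The same holds on $\PP(\Lambda^2U)$ unless $H=PSp(U)$.
\end{lemma}

\begin{proof}
If $H=PSp(U)$ then $S^2U\cong\mathfrak{sp}(U)$, and if $U$ is orthogonal then $\Lambda^2U\cong\mathfrak{so}(U)$. A general element of either Lie algebra has distinct eigenvalues on $U$, so it commutes with no non-trivial unipotent element. In all other cases Lemma~\ref{classes} and \eqref{forms} give the hypothesis of Lemma~\ref{count}.
\end{proof}

\begin{proposition}\label{dom}
Let $m\leq d$. Then one of the following holds:
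\begin{enumerate}
\item[(i)] general stabilizers are tame;
\item[(ii)] $(G,V)$ is isotrivial;
\item[(iii)] $G_1=PSp(V_1)$, $m$ is odd, and $H$ is a product of at least two simple groups.
\end{enumerate}
\end{proposition}

\begin{proof}
If $G_1$ is full there is a dense orbit. If $H=PGL(U)$, then (ii) holds by Proposition~\ref{iso} and Lemma~\ref{castle}. Assume that neither is the case, so that $m\geq3$.

\emph{Case 1: $V_1$ is orthogonal.} Pulling back the form along a general $v$ gives a general element of $S^2U$. So $L(\iota)$ is tame by Lemma~\ref{formlemma}. A general $m$-space is non-degenerate, so Lemma~\ref{descend} applies.

\emph{Case 2: $G_1=PSp(V_1)$.} Pulling back the form gives a general $\beta\in\Lambda^2U$. Suppose that $H\neq PSp(U)$. Then $L(\iota)$ is tame by Lemma~\ref{formlemma}. Lemma~\ref{descend} applies if $m$ is even or $H$ is simple, and otherwise (iii) holds.

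Suppose instead that $H=PSp(U)$. Write $U^*=\bigoplus U_i$ as an orthogonal sum of planes, with forms $\omega_i$. A general $\beta$ is $H$-conjugate to $\sum t_i^2\omega_i$, where the $t_i^2$ are distinct and have non-zero sum. By Witt's theorem we may take $\iota=\iota_0c'$, where $\iota_0$ is a fixed isometry and $c'$ acts on $U_i$ as the scalar $t_i$. Then $L(\iota)$ is the image of $\prod SL(U_i)$, which every such $c'$ centralizes. So $\Sigma(\iota)$ is independent of the $t_i$, and (ii) holds.

\emph{Case 3: $V_1$ is not orthogonal and $G_1\neq PSp(V_1)$.} If $m\geq4$ and $d-m\leq3$, then (i) holds by Lemmas~\ref{classes}(iii) and~\ref{square}.

Next let $4\leq m\leq d-4$. We apply Theorem~\ref{GLthm}(i) to $V_1$ or its dual. The group $S$ is finite, and (i) holds unless $V_1$ is $\Lambda^2K^5$ up to duality and twists. In that case $L(\iota)=1$ for general $\iota$, since $\bar S$ is finite and $H$ contains no non-trivial conjugacy class of $PGL(U^*)$. So a non-trivial unipotent element $x$ of a general stabilizer would fix four general vectors of $V_1$. This is impossible, because $4\nu(x)>\dim x^{G_1}$. Indeed $(\nu(x),\dim x^{G_1})$ is $(3,8)$ or $(4,12)$ for the two smallest classes, and all other classes have $\nu(x)\geq6$ and dimension at most $20$.

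Finally let $m=3$, so that $H=SO_3$. If $\bar S=PGL(X_0)$, all the maps $\iota$ are projectively $S$-conjugate, and (ii) holds. Otherwise $\bar S$ is a proper closed subgroup of $PGL_3$. So it fixes a point or a line, or has dimension at most $3$. In the first case $L(\iota)$ lies in the stabilizer in $SO_3$ of a general point or line, which is tame. In the second case, note that a non-trivial unipotent element of $SO_3$ is regular in $PGL_3$ and fixes only a pencil of conics. The conics fixed by regular unipotent elements of $\bar S$ thus form a set of dimension at most $4$ in $\PP^5$. So again $L(\iota)$ is tame for general $\iota$, and Lemma~\ref{descend} applies.
\end{proof}

\section{The remaining symplectic family}\label{odd}

In case (iii) of Proposition~\ref{dom} a general tensor determines the radical of an alternating form on $U^*$. This is a general point of $\PP(U^*)$, which may have moduli under $\prod_{i\geq2}PGL(V_i)$. We therefore do not use isotriviality, and instead follow the stabilizer through each castling transform.

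\begin{proposition}\label{tower}
Let $(G,V)$ be as in Proposition~\ref{dom}(iii). Then every pair obtained from it by castling has a generic stabilizer.
\end{proposition}

\begin{proof}
We first show that general stabilizers in $H$ on $\PP(\Lambda^2U)$ are trivial. Since $m$ is odd, $H\leq PGL_s\times PGL_t$ with $s,t\geq3$. Let $1\neq y\in H$ be semisimple or unipotent, of type $b$. Then $\nu(y)\geq3$, so $D(y)\geq3m$. Every eigenspace of $y$ on $\Lambda^2U$ has dimension at most $\frac12\sum b_j^2$; in the unipotent case this follows from \eqref{forms}. Hence
\[
\nu_{\Lambda^2U}(y)\geq\tfrac12(D(y)-m)\geq\tfrac13D(y)>\tfrac29D(y)\geq\dim y^H,
\]
and Lemma~\ref{count} applies.

The group $G_1$ has a dense orbit on $\Gr_m(V_1)$. Fix $X$ in this orbit and let $N\leq Sp(V_1)$ be its pointwise stabilizer. Let $v$ be general among the tensors with image $X$. By the first paragraph, the stabilizer of $\langle v\rangle$ is the image of $N$, acting trivially on $V_j$ for $j\geq2$.

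Choose a non-degenerate hyperplane $X'$ of $X$. It is a trivial direct summand of the $N$-module $V_1$. So we may write $V_1=K\epsilon_1\oplus K\epsilon_2\oplus V_1'$ as an $N$-module, with $\epsilon_1,\epsilon_2\in X'$.

Now restore any one-dimensional factors, and perform a sequence of castling transforms with consecutive indices distinct. Only indices $i\geq2$ occur, since $G_1$ is not full. At each stage we have $N$-modules $V_1,\dots,V_r$ and an $N$-fixed tensor $v$, and the stabilizer of $\langle v\rangle$ is the image of $N$. When $V_1$ is dualized we use the dual decomposition. Put $E_j=\bigotimes_{l\neq1,j}V_l$. We prove the following by induction.
\begin{enumerate}
\item[(a)] Each $V_j$ has a trivial direct summand, and its isomorphism type does not depend on the initial tensor.
\item[(b)] Let $j\geq2$ be any index other than the one last castled. Then the map $V_j^*\to V_1\otimes E_j$ defined by $v$ has an $N$-equivariant left inverse which vanishes on $\epsilon\otimes E_j$, for some $\epsilon\in\{\epsilon_1,\epsilon_2\}$.
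\end{enumerate}

Initially (a) is clear. For (b), project $V_1$ equivariantly onto the trivial module $Y=X'/K\epsilon_1$. The composite $U^*\to Y$ has a kernel of dimension $2$, while $\dim E_j\geq3$. So the kernel contains no subspace $\xi\otimes E_j^*$ with $0\neq\xi\in V_j^*$. This says that $V_j^*\to Y\otimes E_j$ is injective. It is a map of trivial modules, so it has an equivariant left inverse, and (b) follows.

Now castle at $i$. Let $\rho$ and $\epsilon$ be given by (b) for the index $i$. The new tensor is the quotient map $q:V_1\otimes E_i\to Q$, where $Q$ is the cokernel of $V_i^*\to V_1\otimes E_i$. Then $Q\cong\ker\rho$ is a complement to $V_i^*$. So its isomorphism type is determined by the Krull--Schmidt theorem. Moreover $\epsilon\otimes E_i$ is a summand of $V_1\otimes E_i$ contained in $\ker\rho$, and hence is a summand of $\ker\rho$. Thus there is an equivariant map $\sigma:Q\to E_i$ with
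\[
\sigma(q(\epsilon\otimes z))=z\qquad(z\in E_i).
\]
In particular $Q$ has a trivial summand, and (a) holds for the new pair.

Let $j\neq1,i$, and write $E_i=V_j\otimes E$. By (a) there are $N$-fixed elements $\eta\in E$ and $\eta^*\in E^*$ with $\eta^*(\eta)=1$. The new tensor defines the map
\[
V_j\to\mathrm{Hom}(V_1\otimes E,Q),\qquad z\mapsto q(-\otimes z\otimes-).
\]
An equivariant left inverse is $\phi\mapsto(1\otimes\eta^*)\,\sigma\,\phi(\epsilon\otimes\eta)$. This evaluates the factor $V_1^*$ at $\epsilon$, so it vanishes on the summand corresponding to the other of $\epsilon_1^*,\epsilon_2^*$. This proves (b).

At the end of the sequence, the action of $N$ on each full factor is independent of $v$ up to conjugacy, by (a). The factors which are not full have never been castled, so the action of $N$ on them is fixed. Hence the general stabilizers are conjugate.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

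For $p=0$ the statement for $V$ is Richardson's theorem. Assume that $p$ is odd.

We first show that every pair has a generic stabilizer. A pair is obtained by castling from a reduced pair, to which Proposition~\ref{nodom} or Proposition~\ref{dom} applies. There are four possibilities.
\begin{enumerate}
\item[(1)] General stabilizers are tame. This is preserved by castling, and Lemma~\ref{tame} gives a generic stabilizer.
\item[(2)] The reduced pair is isotrivial, which includes the case of a dense orbit. Apply Lemma~\ref{castle}.
\item[(3)] We have $p=3$, all factors are full, and general stabilizers have order dividing $6$. This too is preserved by castling. The preimage of such a stabilizer in $\prod SL(V_i)$ is a finite group with cyclic Sylow $3$-subgroups. Such a group has finitely many modules of each dimension \cite{Hi}. So general stabilizers lie in countably many conjugacy classes.
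\item[(4)] The reduced pair is as in Proposition~\ref{dom}(iii). Apply Proposition~\ref{tower}.
\end{enumerate}

Now let $G$ be connected reductive and let $V$ be irreducible. The module $V$ is a tensor product of irreducible modules for the simple factors of $G$, so the image of $G$ in $PGL(V)$ defines a pair. Hence $G$ has a generic stabilizer $S$ on $\PP(V)$. If $G_{\langle v\rangle}=S$, then $G_v$ is the kernel of one of the finitely many linear characters of $S$ occurring in $V$. So $G$ has a generic stabilizer on $V$.

Finally, for any $p\neq2$, apply this result to $G\times GL_k$ acting on $V\otimes K^k$. Projecting to $G$ gives a generic stabilizer on $\Gr_k(V)$. \qed

\begin{proof}[Proof of Corollary~\ref{cosets}]
If $H$ is a maximal parabolic subgroup, then $SL(V)/H$ is a Grassmannian and Theorem~\ref{main} applies. Otherwise $G\times H$ is semisimple and acts irreducibly on $\mathrm{End}(V)$. For $g\in SL(V)$, the stabilizer of any non-zero multiple of $g$ projects onto $G\cap gHg^{-1}$. Apply Theorem~\ref{main} again.
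\end{proof}

\end{document}
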